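\documentclass[11pt]{amsart}

\usepackage{microtype}
\usepackage{amssymb,amsfonts,amscd}
\swapnumbers

\title[Power operations and the Adams--Novikov $E_2$-term]{Power
  Operations for Morava $E$-theory Compute the Adams--Novikov $E_2$-term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{main-theorem}{Main Theorem}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}
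\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\dfn}{\textbf}

\begin{document}

\begin{abstract}
In cohomological degrees less than $n$, the Koszul complex of the ring
of power operations for Morava $E$-theory of height $n$ computes the
Adams--Novikov $E_2$-term, both stably and unstably.  We prove this,
and deduce a form of Mandell's theorem at finite height.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomology of the ring of power operations}

Let $E$ be the Morava $E$-theory of a formal group of height $n\geq1$
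over an algebraically closed field $\kappa$ of characteristic $p$.  Its
additive power operations form a graded ring
$\Gamma=\bigoplus\Gamma[r]$, which acts on $\pi_0$ of every
$K(n)$-local commutative $E$-algebra.  Rezk \cite{Rez12} proved that
$\Gamma$ is Koszul.  As a result, when $M$ is projective over $E_0$,
the groups $\Ext^s_\Gamma(M,M')$ are the cohomology of a \emph{Koszul
complex} concentrated in degrees $0\leq s\leq n$.

These groups matter because they are the input for computing spaces of
maps between commutative $E$-algebras.  The basic example is
\[
\Ext^s_\Gamma(\omega^k,\omega^m),\qquad \omega^k=\wt{E}^0(S^{2k}),
\]
which governs maps between the cochain algebras of spheres.  In this
paper we identify these groups in every degree but the top one.

\subsection{Unstable comodules and the main theorem}

The unstable Adams--Novikov spectral sequence
$E_2^{s,t}(Y)\Rightarrow\pi_{t-s}Y_{(p)}$ was constructed by Bendersky,
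Curtis, and Miller \cite{BCM}.  For an odd sphere, its $E_2$-term is
Ext in a category $\U$ of \dfn{unstable $BP$-comodules}, which we take
with $p$-adic coefficients \eqref{subsec:bp}.  A power operation is in
particular an unstable cohomology operation, and accordingly the dual
$P^\vee=\Hom_{BP_*}(P,E_0)$ of a finitely generated free unstable
comodule is a $\Gamma$-module \eqref{subsec:comparison}.

\begin{main-theorem}
Let $N$ and $P$ be unstable comodules which are finitely generated and
free over $\Z_p\otimes BP_*$.  The natural map
\[
\Ext^s_{\U}(N,P)\ra \Ext^s_\Gamma(P^\vee,N^\vee)
\]
is bijective for $s<n$ and injective for $s=n$.  In particular, for all
$k\geq1$ and $m\geq0$,
\[
\Ext^s_\Gamma(\omega^k,\omega^m)\approx \Z_p\otimes
E_2^{s,2m+1}(S^{2k+1})\qquad\text{for $s<n$.}
\]
\end{main-theorem}

There is no restriction on the prime or on the stem, and the Morava
stabilizer group does not appear.  The range is the best possible: if
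$k>m\geq n$, then $\Ext^n_\Gamma(\omega^k,\omega^m)\neq0$
\eqref{prop:three}, while the corresponding Adams--Novikov group is
zero.  We do not determine $\Ext^n_\Gamma$ in general.

\subsection{Some consequences of the theorem}
\label{subsec:consequences}

The first two of the following are proved in \S\ref{sec:proof}, and the
third in \S\ref{sec:cochains}.

\textit{The stable $E_2$-term.}  For all $k\geq j\geq0$ and $s<n$,
\[
\Z_p\otimes\Ext^{s,2j}_{BP_*BP}(BP_*,BP_*)\approx
\Ext^s_\Gamma(\omega^k,\omega^{k+j}).
\]
Thus the entire $s$-line of the Adams--Novikov $E_2$-term is computed
by the Koszul complex at any one height $n>s$.  For instance, at odd
primes the $\alpha$-family is $\Ext^1_\Gamma$ at height $2$, and the
divided $\beta$-family is $\Ext^2_\Gamma$ at height $3$.  Although
$\Gamma$ is defined $K(n)$-locally, its cohomology recovers these
families of lower height exactly, with no extra classes.

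\textit{Power operations determine the other unstable operations.}  The
functor $P\mapsto P^\vee$ is fully faithful on finitely generated free
comodules.  If $n\geq2$, its image consists of all $\Gamma$-modules
which are finite iterated extensions of modules $\omega^k$.  So every
such module comes from a unique unstable comodule, and the category of
such modules does not depend on $n\geq2$.

\textit{Cochains and homotopy groups.}  Mandell \cite{Man} showed that
the $p$-completion of a simply connected finite complex $Y$ is the
space of $E_\infty$-maps $C^*(Y;\ol\F_p)\ra\ol\F_p$.  With $E$ in place
of $\ol\F_p$, this remains true below Adams--Novikov filtration $n$, in
the following sense.

\begin{thm}\label{thm:mandell}
Let $Y$ be a simply connected finite complex such that
$H_*(Y;\Z_{(p)})$ is torsion free.  The evaluation map
\[
Y\ra\Map(E^{Y_+},E)
\]
to the space of maps of commutative $E$-algebras is covered by a map
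from the $p$-completed unstable Adams--Novikov spectral sequence of $Y$
to the spectral sequence of a free resolution of $E^{Y_+}$.  On
$E_2^{s,t}$ with $t\geq1$, this map is bijective for $s<n$ and
injective for $s=n$.  Every element of $\pi_iY$ of Adams--Novikov
filtration at most $n$ has non-zero image in $\pi_i\Map(E^{Y_+},E)$.
\end{thm}

\subsection{Sketch of the proof}

Both sides of the main theorem are the cohomology of a category of
formal groups.  For $\U$ it is the category of all formal groups and
homomorphisms.  For $\Gamma$ it is the category of deformations of one
formal group, and isogenies lifting powers of Frobenius.  Restriction
gives a map of cobar complexes (\S\ref{sec:comodules}).  Write $D(k,m)$
for its cone in the case of the pair $\omega^k,\omega^m$.  We must show
that $D(k,m)$ has no cohomology below degree $n$.

When $k=0$ or $k>m$, the $BP$ side is trivial to compute.  We compute
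the other side in \S\ref{sec:koszul}, using Rezk's theorem and a basis
of monomials for the Koszul complex.  This is the only step in which
the value of $n$ plays a role.

The remaining cases contain all the complexity of the Adams--Novikov
$E_2$-term, and we do not compute them.  Instead we show that both
sides satisfy the same EHP sequences (\S\ref{sec:ehp}).  Double
suspension is multiplication by the derivative $a=f'(0)$ of the
universal homomorphism, and the locus $a=0$ is assembled from Frobenius
twists in the same way in both categories (\S\ref{sec:derivative}).
The resulting exact sequences bound $D(k,m)$ in terms of
\[
D(k-1,m-1),\qquad D(pk-1,m-1),\qquad D(pk,m).
\]
Each step lowers $m$ or multiplies $k$ by $p$, so the recursion ends in
the cases already known.

\subsection{Historical remarks}

The description of $\Gamma$ by isogenies is due to Ando, Hopkins, and
Strickland \cite{AHS,Str97,Str98}; see \cite{Rez09}.  The spectral
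sequences for mapping spaces are developed in \cite{Rez13}, which has
calculations of $\Ext_\Gamma$ at heights $1$ and $2$, and in
\cite{Bal}.  The closest earlier result at general height is that of
Behrens and Rezk \cite{BR}.  They relate Ext from $\omega^k$ to a
module with \emph{trivial} operations to the $v_n$-periodic homotopy of
$S^{2k+1}$.

At height $1$, our theorem is in the spirit of Atiyah's recovery of
Steenrod operations from $\psi^p$ \cite{Ati}.  French \cite{Fre} recast
Mandell's theorem as an isomorphism of spectral sequences, and studied
a $K(1)$-local analogue.  Hopkins and Lurie \cite[\S5.4]{HL} recover a
space from its $E$-cochains when its homotopy groups are finite
$p$-groups which vanish above degree $n$.

Several of our tools have precedents.  The use of flags of subgroups to
describe the Koszul complex was proposed by Ando, Hopkins, and
Strickland and carried out in \cite{BR}.  The regularity argument in
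\eqref{prop:flags} follows Drinfeld \cite{Dri}, and admissible bases go
back to Kashiwabara \cite{Kas} at height $2$.  We claim no novelty for
this material, but prove what we need.  The case $k=m=0$ is closely
related to the cofreeness of $E_0$ \cite{BSY,Rez26}.  The sequences of
\S\ref{sec:ehp} are algebraic relatives of those of James and Toda; for
$BP$, sequences of this kind are due to Bendersky, Curtis, and Ravenel
\cite{BCR}.

\section{Two categories of comodules}
\label{sec:comodules}

We describe two settings, the \dfn{$BP$ case} and the \dfn{$E$ case},
with a common notation, so that later arguments can be given once for
both.  In each there is a ring $R$ carrying a $p$-typical formal group
law, and a ring $A$ carrying a homomorphism
\[
f(x)=\sum_{l\geq1}c_lx^l,\qquad a=c_1,
\]
whose source and target are classified by maps $\ms,\mt\colon R\ra A$.

\subsection{Homomorphisms of formal group laws}
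\label{subsec:bp}

In the $BP$ case $R=\Z_p\otimes BP_*=\Z_p[v_1,v_2,\dots]$, with degrees
halved so that $|v_i|=p^i-1$.  Modules are graded, and vanish in
negative degrees.  The $\Z_p$-algebra $A$ classifies all homomorphisms
between $p$-typical laws.  It is bigraded, with $\ms(\lambda)$,
$\mt(\lambda)$, and $c_l$ in bidegrees $(|\lambda|,0)$,
$(0,-|\lambda|)$, and $(l,1)$.  Write $A_{*,j}$ for the part of second
degree $j$.

We use the following form of the theorems of Wilson \cite{Wil} and
Ravenel and Wilson \cite{RW}.  The module $A_{*,j}$ is $\Z_p$ tensored
with the indecomposables of $BP_*(\ul{BP}_{2j})$.  The product of $A$
is the circle product, with $c_l=b_l$ and
$\mt(\lambda)=[\lambda]-[0]$.  Finally, $A$ is free over $R$ via $\ms$.
In particular $A$ is torsion free.  As
$A\otimes\Q=(R\otimes_{\Z_p}R\otimes\Q)[a]$, the element $a$ is not a
zero divisor.

For a module $P$, let $UP$ be the span of the $A_{*,j}\otimes P_j$ in
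$A\otimes_{\mt,R}P$.  It is graded by first degree, and is a module via
$\ms$.  Composition of homomorphisms makes $U$ a comonad, and $\U$ is
its category of comodules.  On free modules this is the comonad of
\cite{BCM}, tensored with $\Z_p$, with topological degree $2j+1$
relabeled as $j$.

\subsection{Isogenies of deformations}
\label{subsec:e}

In the $E$ case $R=E_0$, with maximal ideal $\fm$, and modules are
ungraded.  Choose a $p$-typical coordinate $x$ on the universal
deformation $G$.  We use the following facts from
\cite{Str97,Str98,AHS,Rez09}.

Subgroups of $G$ of order $p^r$ are classified by a complete local ring
$A_r$ with residue field $\kappa$, which is finite and free over $E_0$
via $\ms$.  Equivalently, $A_r$ classifies isogenies of deformations
which lift the $r$th power of Frobenius.  In characteristic $p$ the
Frobenius $\Fr(x)=x^p$ is such an isogeny, and its target is the
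pullback of its source along the $p$th power map $\phi$.  We have
$\Gamma[r]=\Hom_{\ms}(A_r,E_0)$, with product dual to composition.  The
action of $\Gamma[r]$ on the cohomology of a space is given by a ring
homomorphism $\psi_r\colon E^0Z\ra A_r\otimes_{\ms}E^0Z$, which is
$\mt$ for a point and sends $x\in E^0\mathbb{CP}^\infty$ to $f(x)$.

Isogenous formal groups have the same height, so $A_r/\mt(\fm)$ is
Artinian.  Hence $A_r$ is finite via $\mt$ as well, and it is free
because it is Cohen--Macaulay of dimension $n$.  For the same reason
$\Gamma[r]$ is finite and free on both sides.  The element $a\in A_r$
is a unit after inverting $p$, and so is not a zero divisor.  We set
$A=\prod A_r$ and $UP=\prod_rA_r\otimes_{\mt,R}P$.  This is an exact
comonad.

\subsection{Cobar complexes}

In either case, we regard an element of $U^sP$ as a function
$y(f_1,\dots,f_s)$ of chains $G_0\ra\cdots\ra G_s$, with values in the
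base change of $P$ to $G_s$.  We write a coaction as $y\mapsto f_*y$.
For $k\geq0$ let $P_k$ be the free module of rank one on which $f_*$ is
multiplication by $a(f)^k$.  In the $BP$ case its generator has degree
$k$.

The \dfn{cobar complex} of two comodules is $C^s(N,P)=\Hom_R(N,U^sP)$.
We abbreviate $C(P_m,P)$ to $C(m,P)$.  Its differential is
\begin{multline*}
(dy)(f_1,\dots,f_{s+1})=a(f_1)^m\,y(f_2,\dots,f_{s+1})\\
+\sum_{i=1}^s(-1)^iy(\dots,f_{i+1}f_i,\dots)
+(-1)^{s+1}(f_{s+1})_*y(f_1,\dots,f_s).
\end{multline*}
As for any comonad, $C(m,UM)$ has cohomology $\Hom_R(P_m,M)$,
concentrated in degree $0$.  We add a subscript $BP$ or $E$ to
distinguish the two cases.  By $\Ext_{\U}(N,P)$ we mean the cohomology
of $C_{BP}(N,P)$.  By \cite{BCM}, for $k\geq1$,
\[
H^sC_{BP}(m,P_k)\approx\Z_p\otimes E_2^{s,2m+1}(S^{2k+1}).
\]

\begin{prop}\label{prop:bp-base}
The complex $C_{BP}(m,P_k)$ is acyclic if $k>m$, or if $k=0<m$.  For
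$k=m=0$ its cohomology is $\Z_p$ in degree $0$.
\end{prop}
\begin{proof}
The modules $U^sP_k$ vanish below degree $k$, which settles $k>m$.  For
the rest, note that $P_0=U(\Z_p)$, where $\Z_p=R/(v_1,v_2,\dots)$.
\end{proof}

\subsection{The comparison map}
\label{subsec:comparison}

The coordinate $x$ turns deformations into $p$-typical laws, and
isogenies into homomorphisms.  So it gives maps from the rings $R,A$ of
the $BP$ case to those of the $E$ case, which respect composition and
Frobenius.

A \dfn{pair} consists of a comodule $P$ in the $BP$ case, a comodule
$P'$ in the $E$ case, and a linear map $P\ra P'$ commuting with the
coactions.  An example is $P\ra E_0\otimes_RP$.  A pair gives a map
$C_{BP}(m,P)\ra C_E(m,P')$, by restricting functions to chains of
isogenies.  We write $D(k,m)$ for the cone of
\[
C_{BP}(m,P_k)\ra C_E(m,P_k).
\]

In the $E$ case, the dual of a finite free comodule is a
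$\Gamma$-module, and $P_k^\vee=\omega^k$.  For $N$ and $P$ finite and
free, $C_E(N,P)$ is the complex
$\Hom_{E_0}(\Gamma^{\otimes\bullet}\otimes P^\vee,N^\vee)$ obtained
from the bar resolution, so it computes $\Ext_\Gamma(P^\vee,N^\vee)$.
The map of the main theorem is the one induced by the restriction
$C_{BP}(N,P)\ra C_E(E_0\otimes N,E_0\otimes P)$.

\subsection{Two elementary lemmas}

Let $J_i\subset A$ be the ideal generated by $p$ and the $c_l$ with
$l<p^i$.

\begin{lemma}\label{lemma:frobenius}
In either case, $lc_l\in aA$ for all $l$.  Modulo $J_i$ there is a
unique factorization $f=g\circ\Fr^i$, which identifies $A/J_i$ with the
base change $\phi^{i*}(A/p)$ of $A/p$, as an algebra via $\ms$, along
$\phi^i\colon R/p\ra R/p$.  We have $J_{i+1}=J_i+(c_{p^i})$.
\end{lemma}
\begin{proof}
Differentiating $f(x+_{G_0}y)=f(x)+_{G_1}f(y)$ at $y=0$ shows that
$f'(x)$ is $a$ times a unit.  This gives the first claim.  It also
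shows that a homomorphism with $p=a=0$ is a series in $x^p$, and so
factors uniquely through $\Fr$.  The rest follows by induction on $i$.
(In the $E$ case $c_{p^r}$ is a unit of $A_r$, so that $A_r/J_i=0$ for
$r<i$.)
\end{proof}

\begin{lemma}\label{lemma:exact}
Let $X^\bullet$ be a cochain complex of $R$-modules.  In the $BP$ case,
assume that each $X^j$ and each $H^jX$ is free over $R$ or over $R/p$.
Then $H^*(U^sX)=U^sH^*X$ for all $s$.
\end{lemma}
\begin{proof}
Only the $BP$ case needs proof.  Call $M$ \emph{good} if the groups
$\Tor_iM:=\Tor_i^R(\Z_p,M)$ vanish for $i>0$.  Free modules over $R$
and $R/p$ are good.  Filter $A$ by second degree.  The quotients
$A_{*,j}$ are flat over $\Z_p$ and are killed by the $\mt(v_i)$.  Hence
the left derived functors of $U$ vanish on a good module $M$.  Moreover
$UM$ has an increasing filtration with quotients
$A_{*,j}\otimes_{\Z_p}(\Z_p\otimes_RM)_j$, and so is good.

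It now suffices to show that the boundaries $B^j$ and cycles $Z^j$ are
good.  For $i>0$ we have
$\Tor_iB^j\approx\Tor_iZ^j\approx\Tor_{i+1}B^{j+1}$, and hence
$\Tor_iB^j\approx\Tor_{i+q}B^{j+q}$ for every $q$.  By the Koszul
resolution of $\Z_p$, the last group vanishes in degrees below $q$.
\end{proof}

\section{The Koszul complex and flags of subgroups}
\label{sec:koszul}

This section concerns the $E$ case.  Its goal is to compute
$\Ext_\Gamma(\omega^k,\omega^m)$ when $k=0$ or $k>m$.

\subsection{The Koszul complex}

The normalization of $C(m,P_k)$ is the product of the rings
$A_{r_1}\otimes\cdots\otimes A_{r_s}$ with all $r_i\geq1$.  Filter it
by $r=\sum r_i$.  The first and last terms of $d$ raise $r$, so the
$r$th graded piece is dual to the weight $r$ part of the reduced bar
complex of $\Gamma$.

Rezk's theorem \cite{Rez12} says that this bar complex has homology
only in degree $r$, where it is free, of rank the coefficient of $T^r$
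in $\prod_{i=0}^{n-1}(1+p^iT)$.  That coefficient is
$p^{r(r-1)/2}\binom{n}{r}_p$.  Therefore $C(m,P_k)$ has the same
cohomology as the \dfn{Koszul complex}
\[
K^s=\Cok\Bigl[\bigoplus_{0<i<s}A_1^{\otimes i-1}\otimes A_2\otimes
A_1^{\otimes s-i-1}\ra A_1^{\otimes s}\Bigr],\qquad 0\leq s\leq n,
\]
whose differential is given by the first and last terms of $d$.

\subsection{Rings of flags}

For $I\subseteq\{1,\dots,n-1\}$, let $S_I$ be the finite local
$E_0$-algebra classifying flags of subgroups $H_i\subset G[p]$ of order
$p^i$, for $i\in I$.  Put $G_i=G/H_i$, with $G_0=G$ and $G_n=G/G[p]$.
Let $S$ be the ring of complete flags and $\fn$ its maximal ideal.  Let
$a_i\in S$ be the linear coefficient of $f_i\colon G_{i-1}\ra G_i$.
The product $a_1\cdots a_n$ is a unit multiple of $p$.

For $e=(e_1,\dots,e_n)\in\mathbb{N}^n$ write $a^e=\prod a_i^{e_i}$.  A
\dfn{descent} of $e$ is an index $i<n$ such that $e_i>e_{i+1}$.

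\begin{prop}\label{prop:flags}
The ring $S$ is regular, with $\gr_{\fn}S=\kappa[a_1,\dots,a_n]$.  Each
$S_I$ is a subring of $S$, complete for the induced filtration, and
$\gr S_I$ is spanned by the monomials $a^e$ whose descents all lie in
$I$.
\end{prop}
\begin{proof}
For consecutive elements $i<j$ of $I\cup\{0,n\}$ and for $i<r\leq j$,
let $y_r\in S_I$ be the coefficient of $x^{p^{r-i-1}}$ in
$G_i\ra G_j$.  Modulo $(y_1,\dots,y_n)$ we have $p=0$, and by
\eqref{lemma:frobenius} each of these isogenies is a power of
Frobenius.  So the flag consists of kernels of Frobenius, and
$G[p]$ is the kernel of $\Fr^n$, which forces $\fm=0$.  Hence the $y_r$
generate the maximal ideal.  Flags exist over a geometric generic point
of $E_0$, so $\dim S_I=n$.  Thus $S_I$ is regular with parameters
$y_r$.  For $S$ itself, $y_r=a_r$.

We now find the leading form of $y_r$ in $S$.  Let $f$ be a composite
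of $d$ consecutive $f_i$, renumbered as $f=f_d\cdots f_1$.  We claim
that for $0\leq l\leq d$,
\[
c_q(f)\in\fn^{d-l}\ \text{ for $q<p^{l+1}$},\qquad
c_{p^l}(f)\equiv(\text{unit})\,a_{l+1}\cdots a_d \mod \fn^{d-l+1}.
\]
This is clear for $l=d$.  For $l<d$ use induction on $d$, writing
$f=f_d\circ h$.  By \eqref{lemma:frobenius},
$f=a_d\,\varphi(h)+g(h^p)$, with $\varphi(x)=x+O(x^2)$ and $g(0)=0$.
For $q<p^{l+1}$, the coefficient of $x^q$ in $\varphi(h)$ lies in
$\fn^{d-l-1}$.  Each monomial in the coefficient of $x^q$ in $g(h^p)$
has a factor $c_{q'}(h)$ with $q'<p^l$, and such factors lie in
$\fn^{d-l}$.  This proves the first claim.  For $q=p^l$, every term
other than $a_dc_{p^l}(h)$ has at least two such factors, which proves
the second.

So $y_r$ has leading form a unit times $a_r\cdots a_j$.  These $n$
forms are algebraically independent, and their products are exactly the
monomials in the statement.  Every element of $S_I$ is a power series
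in the $y_r$ with Teichm\"uller coefficients, and the proposition
follows.
\end{proof}

\subsection{Admissible monomials}

For $0\leq s\leq n$, let $\Adm_s$ be the set of $e\in\mathbb{N}^n$ such
that
\[
e_1>\cdots>e_s\qquad\text{and}\qquad e_{s+1}\leq\cdots\leq e_n.
\]
Write $[s]=\{1,\dots,s\}\smallsetminus\{n\}$.  Restricting from chains
of isogenies to flags in $G[p]$ gives a surjection
\[
K^s\ra \ol{K}^s:=S_{[s]}\Big/\sum_{0<i<s}S_{[s]\smallsetminus\{i\}}.
\]

\begin{prop}\label{prop:admissible}
This surjection is an isomorphism.  The module $K^s$ is complete for
the filtration induced from $S$, and $\gr K^s$ has basis
$\{a^e:e\in\Adm_s\}$.  The other monomials of $\gr S_{[s]}$ map to
zero.
\end{prop}
\begin{proof}
Over a geometric generic point, $S_I$ is the ring of functions on flags
of type $I$ in $\F_p^n$.  So $\ol{K}^s$ becomes a sum of Steinberg
modules, one for each subspace of dimension $s$.  Each has dimension
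$p^{s(s-1)/2}$ by the Solomon--Tits theorem \cite{Sol}.  Thus
$\ol{K}^s$ has the same rank as the free module $K^s$, and the
surjection is bijective.

For $s\geq1$, consider the total complex of the cube of inclusions
$J\mapsto S_{[s]\smallsetminus J}$, where $J\subseteq\{1,\dots,s-1\}$.
Its top cohomology is $\ol{K}^s$.  By \eqref{prop:flags}, its
associated graded is a sum over the monomials $a^e$ of $\gr S_{[s]}$.
The summand for $e$ is the constant cube on those $J$ which contain no
descent of $e$.  This is acyclic unless $e\in\Adm_s$, in which case it
is $\kappa$ in the top degree.  The filtrations are complete, so the
differentials are strict, and the remaining claims follow.
\end{proof}

To describe the differential, let $\rho\colon S\ra S$ classify the
shifted chain $G_1\ra\cdots\ra G_n\ra G_1/G_1[p]$.  Then
\[
dy=a_1^m\,\rho(y)+(-1)^{s+1}a_{s+1}^k\,y\qquad(y\in K^s,\ s<n).
\]
The map $\rho$ is the $p$th power map on $\kappa$, and
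$\rho(a_i)=a_{i+1}$ for $i<n$.  Since $\rho(p)=p$, the element
$\rho(a_n)$ is a unit multiple of $a_1$.  So, up to non-zero scalars,
$\gr\rho$ acts on exponents by the rotation
$\rho e=(e_n,e_1,\dots,e_{n-1})$.

\begin{prop}\label{prop:three}
Write $H^s=\Ext^s_\Gamma(\omega^k,\omega^m)$.
\begin{enumerate}
\item If $k>m$, then $H^s=0$ for $s\neq n$, and $H^n$ has a finite
  filtration with $\binom{m}{n}$ quotients, each isomorphic to
  $\kappa$.
\item If $k=0<m$, then $H^s=0$ for all $s$.
\item If $k=m=0$, then $H^0=\Z_p$, and $H^s=0$ for $s>0$.
\end{enumerate}
\end{prop}
\begin{proof}
By completeness it suffices to compute with an associated graded
complex.

(1) Lower the filtration of $K^s$ by $sm$.  Only the first term of $d$
survives in the associated graded.  It sends $e$ to
$(e_n+m,e_1,\dots,e_{n-1})$ if this is in $\Adm_{s+1}$, and to zero
otherwise.  Every element of $\Adm_0$ has non-zero image.  For $0<s<n$,
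an element $e\in\Adm_s$ is killed exactly when $e_1\geq e_n+m$.  In
that case it is the image of $(e_2,\dots,e_n,e_1-m)\in\Adm_{s-1}$.  An
element of $\Adm_n$ is an image exactly when $e_1\geq m$.  What remains
are the sequences $m>e_1>\cdots>e_n\geq0$, in degree $n$.

(2) Use the unshifted filtration.  Only the second term of $d$
survives, and it sends $e$ to $\pm e$ or to zero.  If $e$ is admissible
in some degree, then its set of descents has the form
$\{1,\dots,j\}$, with $0\leq j<n$.  It is then admissible in degrees
$j$ and $j+1$ and in no others.  So the complex is acyclic.

(3) Now both terms survive.  The associated graded is the direct sum of
a part with $e$ constant and a part with $e$ non-constant.  Suppose
that $e\in\Adm_s$ is non-constant and $\rho e\in\Adm_{s+1}$.  Then
$e_n>e_1$.  Also $e_{n-1}\leq e_n$, as otherwise $e$ would be strictly
decreasing.  So $\rho e$ has one more descent than $e$.  Filtering by
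the number of descents, we see as in (2) that the non-constant part is
acyclic.

The constant part lies in degrees $0$ and $1$, and is spanned by the
leading forms of the powers $p^j$.  Its differential is
$\lambda p^j\mapsto(\lambda^p-\lambda)p^j$.  This is onto because
$\kappa$ is algebraically closed, and its kernel is $\gr\Z_p$.
\end{proof}

\section{Homomorphisms with vanishing derivative}
\label{sec:derivative}

We return to both cases.  A homomorphism with $a=0$ need not be defined
in characteristic $p$, and so need not factor through Frobenius.
However, each layer of the $p$-adic filtration of $A/a$ is a Frobenius
twist of $A/p$.

\begin{prop}\label{prop:layers}
For $i\geq1$, multiplication by $p^{i-1}$ induces an isomorphism
\[
A/J_i\xra{\sim}p^{i-1}(A/a)\big/p^i(A/a).
\]
\end{prop}
\begin{proof}
By \eqref{lemma:frobenius}, $p^{i-1}c_l\in aA$ for $l<p^i$.  So the map
is defined, and it is onto.  For injectivity we treat each factor $A_r$
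separately in the $E$ case.  The source is free over the domain $R/p$,
in which $v_1\neq0$.  So it suffices to prove injectivity after
replacing $A$ by $B=A[\ms(v_1)^{-1}]$.

Modulo $J_j$, compare coefficients of $x^{p^{j+1}}$ in
$f\circ[p]=[p]\circ f$.  This gives
\[
c_{p^j}\,\ms(v_1)^{p^j}\equiv\mt(v_1)\,c_{p^j}^p\mod J_j.
\]
By induction, the image of $J_i$ in $B/p$ is equal to its own square.
It is finitely generated, so there is $g\in1+J_iB$ with
$gJ_i\subseteq pB$.  The ring $B'=B[g^{-1}]$ is torsion free, with
$J_iB'=pB'$ and $B'/p=B/J_i$.

We claim that $a\in p^iB'$.  Let $\sum\ell_jx^{p^j}$ be the logarithm
of the law over $R$.  Recall that $p^j\ell_j\in R$, and that it is
congruent mod $p$ to a power of $v_1$.  The coefficient of $x^{p^i}$ in
$a\log_{G_0}(x)=\log_{G_1}(f(x))$ is
\[
a\,\ms(\ell_i)=c_{p^i}+\sum_{j=1}^i\mt(\ell_j)\,[x^{p^i}]f(x)^{p^j},
\]
where $[x^q]$ extracts the coefficient of $x^q$.  For $j\geq1$, the
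coefficient $[x^{p^i}]f(x)^{p^j}$ is homogeneous of degree $p^j$ in the
$c_l$ with $l<p^i$, and so lies in $p^{p^j}B'$.  Hence the right-hand
side is in $B'$, and $a\,\ms(p^i\ell_i)\in p^iB'$.  As $\ms(p^i\ell_i)$
is a unit of $B'/p^i$, the claim follows.

Now if $p^{i-1}y\in aB+p^iB$, then $y\in pB'$, and so $y\in J_iB$.
\end{proof}

\section{The EHP sequences}
\label{sec:ehp}

Here we relate the complexes $D(k,m)$ for different $k$ and $m$.
Throughout, $k,m\geq1$.  Each construction is given by the same formula
in the two cases, and so commutes with the comparison maps.

\subsection{The loop complex}

Let $T^\bullet$ be the standard resolution of $P_k$.  Thus
$T^s=U^{s+1}P_k$, and
\[
(\delta y)(f_0,\dots,f_{s+1})=
\sum_{i=0}^s(-1)^iy(\dots,f_{i+1}f_i,\dots)
+(-1)^{s+1}a(f_{s+1})^ky(f_0,\dots,f_s).
\]
Setting $f_0=\id$ gives an $R$-linear contraction of $T^\bullet$ onto
$P_k$, which is generated by the function $a^k\in T^0$.

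Let $\Omega_k^s=U\bigl((U^sP_k)[-1]\bigr)$, where $[-1]$ lowers degrees
by one in the $BP$ case and does nothing in the $E$ case.  Define
$\delta'$ by the formula for $\delta$, with the term $i=0$ multiplied
by $a(f_1)$.  Then $\delta(a(f_0)y)=a(f_0)\delta'y$.  Since $a$ is not
a zero divisor, we have an exact sequence of complexes
\begin{equation}\label{eq:ses}
0\ra\Omega_k^\bullet\xra{a(f_0)}T^\bullet\ra\ol{T}^\bullet\ra0.
\end{equation}
We give $\Omega_k^s$ its cofree coaction
$(h_*y)(f_0,\dots)=y(f_0h,\dots)$, which commutes with $\delta'$.

\begin{prop}\label{prop:adjunction}
There is a natural quasi-isomorphism
\[
C(m,P_k)\ra\Tot C(m-1,\Omega_k^\bullet),
\]
and likewise after reduction mod $p$.
\end{prop}
\begin{proof}
The comodule $\Omega_k^s$ is cofree.  So $C(m-1,\Omega_k^s)$ has
cohomology only in degree $0$, where it consists of the functions
$a(f_0)^{m-1}y(f_1,\dots,f_s)$ with $y\in C^s(m,P_k)$.  On these,
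$\delta'$ acts as $y\mapsto dy$.  The same argument applies mod $p$.
\end{proof}

\subsection{Cohomology of the loop complex}

For $i\geq1$ let $w_i^k=p^{i-1}(c_{p^i})^k\in T^0$; the superscript on
$w$ is an index.  For composable $h$ and $f$ we have
\[
c_{p^i}(fh)=a(f)c_{p^i}(h)+\beta,\qquad
\beta=\sum_{l\geq2}c_l(f)\,[x^{p^i}]h(x)^l.
\]
For $l\geq2$ the coefficient $[x^{p^i}]h(x)^l$ involves only the
$c_q(h)$ with $q<p^i$.  So \eqref{lemma:frobenius} lets us write
$p^{i-1}[x^{p^i}]h(x)^l=a(h)u_l(h)$.  It follows that
$\delta w_i^k=a(h)z_i^k$, where $z_i^k\in\Omega_k^1$ is the cocycle
\begin{equation}\label{eq:z}
z_i^k(h,f)=\Bigl(\sum_{l\geq2}c_l(f)u_l(h)\Bigr)
\sum_{j=1}^k\binom{k}{j}\beta^{j-1}\bigl(a(f)c_{p^i}(h)\bigr)^{k-j}.
\end{equation}

In the $E$ case the word \emph{basis} will allow infinite linear
combinations.  The sums which occur converge $p$-adically in each
factor $A_{r_0}\otimes\cdots\otimes A_{r_s}$, and all of our maps are
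continuous for this topology.

\begin{prop}\label{prop:loop}
We have $H^0\Omega_k^\bullet\approx P_{k-1}$ as comodules, and
$H^s\Omega_k^\bullet=0$ for $s\geq2$.  The comodule
$V_k:=H^1\Omega_k^\bullet$ is an $R/p$-module with basis
$z_1^k,z_2^k,\dots$.
\end{prop}
\begin{proof}
The generator $a^k$ of $H^0T$ is divisible by $a$.  So by
\eqref{eq:ses}, $H^0\Omega_k^\bullet$ is free on $a^{k-1}$, and
$H^{s+1}\Omega_k^\bullet\approx H^s\ol{T}$ for $s\geq0$.

Filter $\ol{T}$ by powers of $p$.  This filtration is complete.  In the
$E$ case, this is because $A_r/a$ is killed by $p^r$.  In the $BP$
case, only the $A_{*,j}$ with $j\geq1$ occur.  Each of their monomials
of first degree $d$ has a factor $c_l$ with $l\leq d$, so the
filtration is finite in each degree.

By \eqref{prop:layers} and \eqref{lemma:frobenius}, writing
$f_0=g\circ\Fr^i$ identifies the complex $p^{i-1}\ol{T}/p^i\ol{T}$ with
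$\phi^{i*}(T/p)$.  The contraction of $T$ is $R$-linear.  So this
complex has cohomology only in degree $0$, where it is free over $R/p$
on $a(g)^k=c_{p^i}(f_0)^k$.  This generator is represented by $w_i^k$,
which is a cocycle of $\ol{T}$ and is killed by $p$ in $\ol{T}$.  Hence
$H^s\ol{T}=0$ for $s>0$, and $H^0\ol{T}$ has basis $w_i^k$ over $R/p$.
The connecting map sends $w_i^k$ to $z_i^k$.
\end{proof}

\subsection{The Hopf invariant}

Define a map of comodules
\[
\eta\colon\Omega_k^1\ra\Omega_{pk}^0/p,\qquad
(\eta z)(h)=z(h,\Fr)\mod p.
\]
In the $BP$ case, evaluation at $\Fr$ carries bidegree $(d,k)$ of $A$
to degree $d-pk$ of $R/p$, so $\eta$ preserves degrees.  Since
$a(\Fr)=0$ and
\[
(\delta'y)(h,f)=a(f)y(fh)-a(f)^ky(h),
\]
the map $\eta$ vanishes on coboundaries.

\begin{prop}\label{prop:hopf}
The map $\eta$ induces an isomorphism
$V_k\approx H^0(\Omega_{pk}^\bullet/p)$.  Furthermore
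$H^1(\Omega_{pk}^\bullet/p)\approx V_{pk}$, and the higher cohomology
is zero.
\end{prop}
\begin{proof}
The complex $\Omega_{pk}^\bullet$ is torsion free and $pV_{pk}=0$.  So
\eqref{prop:loop} gives the last two claims, together with a Bockstein
sequence
\[
0\ra P_{pk-1}/p\ra H^0(\Omega_{pk}^\bullet/p)\ra V_{pk}\ra0.
\]
The submodule is generated by $a^{pk-1}$.  For $i\geq1$, the element
$pw_i^{pk}/a$ of $\Omega_{pk}^0$ has coboundary $pz_i^{pk}$.  It is
therefore a cocycle mod $p$, with Bockstein $z_i^{pk}$.  Hence the
middle term has basis
\[
p^i(c_{p^i})^{pk}/a,\qquad i\geq0.
\]

Now put $f=\Fr$ in \eqref{eq:z}.  We get
\[
\eta(z_i^k)\equiv u_p\cdot\bigl([x^{p^i}]h(x)^p\bigr)^{k-1}
=p^{i-1}\bigl([x^{p^i}]h(x)^p\bigr)^k/a\mod p.
\]
We have $[x^{p^i}]h(x)^p=(c_{p^{i-1}})^p+p\xi$, where each monomial of
$\xi$ has a factor $c_q$ with $q<p^{i-1}$.  Thus $p^{i-1}\xi\in aA$,
and
\[
\eta(z_i^k)\equiv p^{i-1}(c_{p^{i-1}})^{pk}/a\mod p.
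\]
So $\eta$ carries a basis to a basis.
\end{proof}

The two versions of $V_k$ form a pair in the sense of
\eqref{subsec:comparison}.  Let $W(k,m)$ be the cone of
$C_{BP}(m-1,V_k)\ra C_E(m-1,V_k)$.

\begin{cor}\label{cor:ehp}
For $k,m\geq1$ and all $s$, the following sequences are exact:
\begin{multline}\label{eq:first}
H^sD(k-1,m-1)\ra H^sD(k,m)\\
\ra H^{s-1}W(k,m)\ra H^{s+1}D(k-1,m-1),
\end{multline}
\begin{equation}\label{eq:second}
H^{s-2}W(pk,m)\ra H^sW(k,m)\ra H^s\bigl(D(pk,m)/p\bigr).
\end{equation}
\end{cor}
\begin{proof}
For a pair $X$, write $\mathcal{D}(X)$ for the cone of the comparison
map on $C(m-1,X)$.  Let $X^\bullet$ be $\Omega_k^\bullet$ or
$\Omega_{pk}^\bullet/p$.  By \eqref{prop:adjunction}, the double
complex $\mathcal{D}(X^\bullet)$ has the cohomology of $D(k,m)$ or of
$D(pk,m)/p$, respectively.  By \eqref{lemma:exact}, it has a spectral
sequence with $E_2^{s,j}=H^s\mathcal{D}(H^jX)$.  By \eqref{prop:loop}
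and \eqref{prop:hopf}, only the rows $j=0,1$ are non-zero, and they
give the stated sequences.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We first treat spheres, and then pass to general comodules.

\begin{prop}\label{prop:spheres}
For all $k,m\geq0$, we have $H^sD(k,m)=0$ for $s<n$.
\end{prop}
\begin{proof}
For $k=0$ and for $k>m$, this follows from \eqref{prop:bp-base} and
\eqref{prop:three}.  These cases include all those with $m=0$.  We use
induction on $m$ and, for fixed $m$, descending induction on $k$.  Let
$1\leq k\leq m$.  The statement is known for $(k-1,m-1)$, for
$(pk-1,m-1)$, and for $(pk,m)$.

Sequence \eqref{eq:first}, with $pk$ in place of $k$, shows that
$H^sW(pk,m)=0$ for $s<n-2$.  The complex $D(pk,m)$ is torsion free, so
$H^s(D(pk,m)/p)=0$ for $s<n-1$.  Now \eqref{eq:second} shows that
$H^sW(k,m)=0$ for $s<n-1$.  Finally, \eqref{eq:first} shows that
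$H^sD(k,m)=0$ for $s<n$.
\end{proof}

\begin{proof}[Proof of the main theorem]
The theorem says that the cone of
\[
C_{BP}(N,P)\ra C_E(E_0\otimes N,E_0\otimes P)
\]
has no cohomology below degree $n$.  This cone is exact in each
variable, for short exact sequences of finite free comodules.  The part
of $A$ in bidegree $(d,j)$ is zero for $d<j$, and is $\Z_p\,a^d$ for
$d=j$.  So the elements of lowest degree $d$ in a finite free comodule
generate a subcomodule which is a sum of copies of $P_d$, with free
quotient.  The theorem thus reduces to \eqref{prop:spheres}.
\end{proof}

\subsection{The algebraic consequences}

The ring $A[a^{-1}]$ classifies isomorphisms, and so is
$(\Z_p\otimes BP_*BP)[a^{\pm1}]$.  As $a$ is not a zero divisor, this
embeds $C_{BP}(k+j,P_k)$ in the part of the stable cobar complex of
internal degree $2j$.  The ring $BP_*BP$ is generated over $BP_*$ by
the elements $c_l/a$ with $l\geq2$, which have positive degree.  So a
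monomial in them of internal degree at most $2j$ has length at most
$j$, and lies in $A$ after multiplication by $a^k$ when $k\geq j$.  The
embedding is therefore an isomorphism for $k\geq j$.  This proves the
first statement of \eqref{subsec:consequences}.

The case $s=0$ of the main theorem is full faithfulness.  For $n\geq2$,
the case $s=1$ shows that the image is closed under extensions.
Together with the filtration used above, this proves the second
statement.

\section{Spaces of maps between cochain algebras}
\label{sec:cochains}

In this section we prove \eqref{thm:mandell}.  For a based space $Z$,
let $\ol{E}^Z$ be the non-unital commutative $E$-algebra of reduced
cochains.  Then $\Map(E^{Z_+},E)$ is the space $\Map(\ol{E}^Z,E)$ of
non-unital maps, based at zero.  In a graded commutative algebra we
require odd elements to square to zero, and we write $Q$ for
indecomposables.  Let $\epsilon$ be $1$ or $2$.

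\subsection{Primitives and indecomposables}

Let $Y^\bullet$ be the cosimplicial resolution of $Y$ by the monad
$BP(Z)=\Omega^\infty(BP\wedge Z)$.  Its homotopy spectral sequence is
the unstable Adams--Novikov spectral sequence.  When we take homotopy
groups we $p$-complete each $Y^q$, which does not change its
$E$-cochains.

We use the following from \cite{Wil,RW,BCM}.  Each $Y^q$ is a weak
product of spaces $\ul{BP}_i$, and its $p$-local cohomology is a free
graded commutative algebra of finite type.  Let $\Prim_\epsilon(Z)$ be
the module which in degree $j$ consists of the primitives in
$\Z_p\otimes BP_{2j+\epsilon}(Z)$.  The $\epsilon$-fold suspension
identifies $A_{*,j}$ with $\Prim_\epsilon(\ul{BP}_{2j+\epsilon})$, and
a basis of this module reduces to a basis for the primitives in
ordinary homology.  The unit $Z\ra BP(Z)$ induces the coaction.  The
comodule $\Prim_\epsilon(Y^q)$ is cofree, and
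\[
\pi_{2m+\epsilon}Y^q=\Hom_{\U}(P_m,\Prim_\epsilon(Y^q)).
\]

For a $K(n)$-local non-unital algebra $F$, let $Q^\epsilon F$ be the
$\fm$-adic completion of $Q(\pi_*F)$ in degree $-\epsilon$.  Rezk's
ring $\Delta^\epsilon$ acts on it, and suspension gives an isomorphism
$\Delta^\epsilon\approx\Gamma$ \cite[\S3]{Rez12}.  In this way
$Q^\epsilon F$ is a $\Gamma$-module, and for $F$ the cochains of
$\Sigma^\epsilon Z$ the action is the usual one on $\wt{E}^0Z$.

Call a module \emph{pro-free} if it is the completion of a free module.
Products of copies of $E_0$ are pro-free, and pro-free modules are
projective among complete modules \cite[App.~A]{HS}.  Suppose $F$ is
the free algebra on an $E$-module with pro-free homotopy.  Then
$\pi_*F$ is the completion of a free graded commutative algebra, and
$Q^\epsilon F$ is the completed free $\Gamma$-module on the generators
of degree $-\epsilon$ (\cite{Rez09}, \cite[\S\S2--3]{BR}).  For such
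$F$, therefore,
\[
\pi_{2m+\epsilon}\Map(F,E)=\Hom_\Gamma(Q^\epsilon F,\omega^m).
\]

\begin{lemma}\label{lemma:pairing}
For $Z=Y^q$, the Kronecker pairing
$Q^\epsilon\ol{E}^Z\ra\Prim_\epsilon(Z)^\vee$ is $\Gamma$-linear.
\end{lemma}
\begin{proof}
A class in $\wt{E}^\epsilon Z$ extends over the unit $Z\ra BP(Z)$, by
means of the corresponding $BP$-module map.  On a factor
$\ul{BP}_{2j+\epsilon}$ the extension is $e\iota$, where $e\in E_0$ and
$\iota$ is the fundamental class.  The primitives of that factor are
suspensions.  So it suffices to prove that on $\ul{BP}_{2j}$,
\[
\langle\psi_r(e\iota),u\rangle=\mt(e)\,\ol{u}\qquad(u\in A_{*,j}),
\]
where $\ol{u}$ is the image of $u$ in $A_r$.  Since $\psi_r$ is
multiplicative we may take $e=1$.  Since it is also additive,
$u\mapsto\langle\psi_r(\iota),u\rangle$ is a ring homomorphism
$A\ra A_r$.  By \eqref{subsec:e} it sends $b_l$ to the $l$th
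coefficient of $\psi_r(x)=f(x)$, and $[\lambda]-[0]$ to $\mt(\lambda)$.
These elements generate $A$ over $R$.
\end{proof}

\subsection{The map of spectral sequences}

Let $\mathbb{P}$ be the free algebra comonad on $K(n)$-local non-unital
commutative $E$-algebras.  Define a simplicial algebra by
$F_q=\mathbb{P}^{q+1}\ol{E}^{Y^q}$.  The augmented object
$BP_*Y\ra BP_*Y^\bullet$ is split, and so is each
$\mathbb{P}$-resolution on homotopy groups.  Hence $\pi_*F_\bullet$ is
a resolution of $\wt{E}^*Y$ by pro-free modules, and
$|F_\bullet|\simeq\ol{E}^Y$.  The map of cosimplicial spaces
\[
Y^\bullet\ra\Map(\ol{E}^{Y^\bullet},E)\ra\Map(F_\bullet,E)
\]
covers the evaluation map, and induces the map of spectral sequences in
\eqref{thm:mandell}.

For $d\geq0$, let $X^q\subset\Prim_\epsilon(Y^q)$ be the subcomodule
generated in degrees at most $d$.  It is finite and free.  Put
$M_q=(X^q)^\vee$.  By \eqref{lemma:pairing} we have a map of simplicial
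$\Gamma$-modules $Q^\epsilon F_\bullet\ra M_\bullet$.

\begin{lemma}\label{lemma:truncation}
Given $b$, the cone of $Q^\epsilon F_\bullet\ra M_\bullet$ is split
exact over $E_0$ through degree $b$, for all large $d$.
\end{lemma}
\begin{proof}
The terms are pro-free, so it suffices to prove exactness mod $\fm$.
We treat both values of $\epsilon$ together.  Let $K=E_*/\fm$, and
suppose that $\nu=2d+2$ is at least $\dim Y$.  Let $\Lambda=E^*Y/\fm$.
Let $\Lambda_q$ be the quotient of $E^*Y^q/\fm$ by the elements of
skeletal filtration greater than $\nu$.  Then
$\Lambda_\bullet\ra\Lambda$ is a filtered weak equivalence of augmented
$K$-algebras, and $\pi_*F_\bullet/\fm$ is a free resolution of their
augmentation ideals.  Also $Q\Lambda_q$ is $M_q/\fm$ in each parity,
because $H^*Y^q$ is free.  So the map in question is the natural map
\[
LQ(\Lambda)\simeq LQ(\Lambda_\bullet)\ra Q\Lambda_\bullet
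\]
from the derived indecomposables.

For a filtered algebra $B$, form the Rees algebra
$\bigoplus_j\mathrm{Fil}^jB$ over $K[\tau]$, where $\tau$ lowers the
weight $j$ by one.  Let $L_jB$ be the weight $j$ part of its derived
indecomposables over $K[\tau]$.  By base change, $L_0B=LQ(B)$, and the
cone of $\tau\colon L_{j+1}B\ra L_jB$ is the weight $j$ part of
$LQ(\gr B)$.  Now $\gr\Lambda_q$ is free through weight $\nu$, and
$\mathrm{Fil}^{\nu+1}\Lambda_q=0$.  It follows that the cone of
$L_{\nu+1}\Lambda_q\ra L_0\Lambda_q$ is $Q\Lambda_q$, in degree $0$.
Hence the fiber of the displayed map is $L_{\nu+1}\Lambda$.

The Rees algebra of $\Lambda$ is finite over the Noetherian ring
$K[\tau]$.  So each homology module of its derived indecomposables is
finitely generated, and therefore vanishes in large weights.  Thus
$L_{\nu+1}\Lambda$ is acyclic through degree $b$ for large $\nu$.
\end{proof}

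\begin{proof}[Proof of \eqref{thm:mandell}]
Let $t=2m+\epsilon$.  Choose $d\geq m$ so that
\eqref{lemma:truncation} holds with $b=n+1$.  For a $\Gamma$-module $M$
write $\mathcal{C}(M)=\Hom_{E_0}(\Gamma^{\otimes\bullet}\otimes
M,\omega^m)$, so that $\mathcal{C}(M_q)=C_E(m,E_0\otimes X^q)$.  We
have a commutative diagram of cochain complexes
\[
\begin{CD}
\pi_tY^\bullet @>>> \Hom_\Gamma(M_\bullet,\omega^m) @>>>
\pi_t\Map(F_\bullet,E)\\
@VVV @VVV @VVV\\
\Tot C_{BP}(m,X^\bullet) @>>> \Tot\mathcal{C}(M_\bullet) @>>>
\Tot\mathcal{C}(Q^\epsilon F_\bullet).
\end{CD}
\]
The left vertical map is a quasi-isomorphism, because $X^q$ agrees with
a cofree comodule through degree $m$.  So is the right vertical map,
because $Q^\epsilon F_q$ is the completion of a free $\Gamma$-module,
and $\mathcal{C}$ is unchanged by completion.  In the bottom row, the
first map is bijective on $H^s$ for $s<n$ and injective for $s=n$, by
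the main theorem applied to each $X^q$.  The second is bijective for
$s\leq n$, by \eqref{lemma:truncation}.  This proves the statement
about $E_2$-terms.

Fix a stem $i\geq2$.  By induction on $r\geq2$, the map on $E_r^{s,*}$
is injective in stem $i$ for $s\leq n$, and surjective in stem $i+1$
for $s\leq n-r+1$.  Indeed, injectivity passes to the next page because
the sources of $d_r$ lift, and surjectivity passes because the targets
of $d_r$ inject.  An element of $\pi_iY$ of filtration $s\leq n$ is
represented by a class which is non-zero on every page.  The same is
then true of its image, which is therefore non-zero in
$\pi_i\Tot_s\Map(F_\bullet,E)$.
\end{proof}

\end{document}
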